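# The head hierarchy of group-walking automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the possible shapes of the hierarchy of subshifts defined by multi-head automata on an infinite finitely generated group. Three heads are stronger than two on every such group, including the open cases ℤ and ℤ². This proves the first half of a conjecture of Salo. The second half is false: there is a finitely presented group with undecidable word problem on which three heads are as strong as any number. On every torsion group each additional head adds power, whether the heads communicate locally or share a state.

## 1. Introduction

Throughout, $G$ is an infinite finitely generated group. A group-walking automaton has $k$ finite-state heads that walk on a configuration $x\in\Sigma^G$. The heads cannot write, and they communicate only when close to each other. The automaton is started at every point of $G$, and the configurations it never rejects form a subshift. Let $\mathcal S_k(G)$ be the class of these subshifts, and let $h(G)$ be the supremum of the $k$ with $\mathcal S_{k-1}(G)\ne\mathcal S_k(G)$.

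The best previous results known to me are the following.

* Salo and Törmä [11] proved $h(\mathbb Z^d)=3$ for $d\ge3$. They left open whether three heads beat two on $\mathbb Z$ and $\mathbb Z^2$.
* In [12] they proved that $h(G)\le4$ if $G$ is not torsion, and that $h(G)\le3$ if moreover its word problem is decidable. For torsion groups they proved $h(G)=\infty$, separating $k$ heads from about $3k$.
* Salo [10] constructed a group with $h(G)=4$. The set of values of $h$ was thus known to lie between $\{3,4,\infty\}$ and $\{2,3,4,\infty\}$.

Salo [10, Conjecture 1] conjectured that a non-torsion group has

**(a)** $h(G)=3$ if its word problem is decidable, and

**(b)** $h(G)=4$ otherwise.

He also asked exactly which levels of the hierarchy are distinct, especially on torsion groups, and what happens on torsion groups if the heads share a state. We settle both halves of the conjecture and answer these questions.

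**Theorem A.** For every $G$ we have $\mathcal S_1(G)\subsetneq\mathcal S_2(G)\subsetneq\mathcal S_3(G)$. If $G$ is torsion, then $\mathcal S_k(G)\subsetneq\mathcal S_{k+1}(G)$ for every $k\ge1$.

Together with the results above, this proves (a). It also shows that the values of $h$ are exactly $3,4,\infty$, and that for $k\ge1$,
$$\mathcal S_k(G)\subsetneq\mathcal S_{k+1}(G)\iff k<h(G).$$

**Theorem B.** There is a finitely presented non-torsion group $G$ with undecidable word problem and $h(G)=3$. Thus (b) is false. Moreover, every finitely generated group is a direct factor of a group with $h=3$.

**Theorem C.** If $G$ is torsion and $k\ge1$, then $k+1$ heads with a shared state define strictly more subshifts than $k$ heads with a shared state.

Theorem A is proved in Sections 3, 6 and 7, Theorem B in Section 4, and Theorem C in Section 5. We do not give a criterion that distinguishes $h=3$ from $h=4$ among groups with undecidable word problem.

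## 2. The model

Fix a finite symmetric generating set, with left-invariant word metric and balls $B_r$. A *$k$-head automaton* has a finite state set $Q$ and a radius $r\ge1$. An *ID* lists the location in $G$ and the state of each head.

A head at $g$ sees the symbols and the heads in $gB_r$, with their indices, states and relative positions. As a function of this view it changes state and multiplies its location on the right by an element of $B_r$. All heads step simultaneously.

The *initial* IDs and the *rejecting* IDs each form finitely many orbits under left translation. Rejecting IDs have no successor. A configuration is *rejected* if some run from an initial ID reaches a rejecting ID. This is the definition of [10, 12], with the cellular automaton written out head by head.

We enlarge $r$ so that in initial and rejecting IDs all heads see each other. An extra head can follow the first one, so $\mathcal S_k\subseteq\mathcal S_{k+1}$. An automaton can reject unwanted symbols, so automata under comparison may be taken over the same alphabet. The symbol $0$ is *blank*. A head is *lone* when it sees no other head.

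A *test* is an algorithm which, started at $g\in G$, may read $x_{gw}$ for words $w$ and may reject. A subshift is *effective* if it consists of the configurations that some fixed test rejects at no $g$. It is *$E$-effective* if the test may use an oracle for $E\subseteq\mathbb N$. By direct simulation, every member of $\mathcal S_k(G)$ is $\mathrm{WP}(G)$-effective, where $\mathrm{WP}$ denotes the word problem.

We recall the following result with a proof, because Section 4 uses the mechanism.

**Lemma 2.1** (Salo–Törmä [12]). If $G$ is not torsion, every effective subshift is in $\mathcal S_3(G)$.

*Proof.* Call the heads the pointer, the counter and the messenger. Let $a,t\in G$ with $t$ of infinite order. The heads *hold $n\ge1$ at $g$ in format $(a,t)$* if the pointer and the messenger are at $g$ and the counter is at $gat^n$. The messenger can walk along $ga,gat,\dots$ to the counter and back, so it can find $n$ modulo any constant. The point $ga$ is recognized by its offset from the pointer.

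Let $p,q$ be positive constants with $q\mid pn$. The heads can pass to holding $pn/q$ in another format $(a',t')$ as follows. The messenger goes to the counter. Both then walk back to $ga$, taking $1$ and $1+p$ time units per step respectively. On arrival each jumps to $ga'$ and walks along $t'$, now taking $1+q$ and $1$ units per step. They reach $ga't'^m$ at times
$$n+1+(1+q)m\qquad\text{and}\qquad(1+p)n+1+m .$$
They arrive simultaneously exactly when $m=pn/q$. There the counter stops and the messenger returns.

By changing to format $(s,t)$ and then moving by $s$, the pointer can step to $gs$ without losing $n$. A counter with multiplication, division and divisibility tests by constants simulates any register machine, the registers being exponents of primes [8]. So the heads can run any test. ∎

## 3. Two heads versus three on non-torsion groups

**Theorem 3.1.** If $G$ is not torsion, some effective subshift of $\{0,1\}^G$ is not in $\mathcal S_2(G)$. Hence $\mathcal S_2(G)\subsetneq\mathcal S_3(G)$.

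Fix an element $t$ of infinite order and include it among the generators.

### 3.1 Virtually cyclic groups

Suppose $G=\bigsqcup_{c\in C}\langle t\rangle c$ with $C$ finite. Let $A$ be an undecidable recursively enumerable set of positive integers. Let $X$ be the effective subshift that forbids reading $10^{p-1}1$ along $g,gt,\dots,gt^p$ for $p\in A$. The indicator $x^p$ of $\langle t^p\rangle$ lies in $X$ exactly when $p\notin A$.

Consider two heads at $t^{i_1}c_1$ and $t^{i_2}c_2$ on $x^p$. Up to translation by $\langle t^p\rangle$, their ID is given by the integer $i_2-i_1$ and finite data: the states, $c_1,c_2$, and $i_1,i_2$ modulo $p$. A step changes $i_2-i_1$ by a bounded amount. It depends only on the finite data and on comparisons of $i_2-i_1$ with finitely many constants. The same holds for rejection, and there are finitely many initial IDs up to this translation.

This is a one-counter automaton, computable from $p$. Reachability is decidable for one-counter automata, as for all pushdown automata. So it is decidable whether a given two-head automaton rejects $x^p$. Hence $X\notin\mathcal S_2(G)$.

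### 3.2 Points in general position

Now suppose $G$ is not virtually cyclic. Call a set *thin* if it is a finite union of cosets of cyclic subgroups. Thin sets are closed under inversion and under multiplication by finite sets on either side.

A thin set cannot contain arbitrarily large balls. Indeed, suppose $\bigcup_i a_iH_i\supseteq g_jB_j$ for all $j$. Pass to a subsequence along which each coset $g_j^{-1}a_iH_i$ is constant or eventually misses every finite set. The constant cosets cover $G$. By Neumann's lemma [9], in a finite cover of a group by cosets one of the subgroups has finite index. This is a contradiction.

Fix a two-head automaton. A *contact* is an ID in which the heads see each other. Its location is that of the first head.

As observed for $\mathbb Z^d$ in [11], runs on the blank configuration are very restricted. A lone head eventually moves periodically. A run with infinitely many contacts repeats a contact up to translation, so it too eventually moves periodically. In any other run the heads are lone after the last contact. There is therefore a thin set $T\ni e$ such that, on the blank configuration:

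* a lone head started at $g$ stays in $gT$;
* both heads started from a contact at $g$ stay in $gT$.

Let $L$ be the union of $B_{3r+1}TB_{3r+1}$ and its inverse, and write $L=\bigcup_i a_iH_i$ with the $H_i$ cyclic. If $H_i\cap H_j$ is infinite, it has finite index in $H_j$, so $a_iH_iH_ja_j^{-1}$ is thin. Let $L^*$ be the union of $L$ with all these thin sets.

A set $D$ is *in general position* if $d^{-1}d'\notin L^*$ for all distinct $d,d'\in D$. In that case $da_iH_i\cap d'a_jH_j$ is empty when $H_i\cap H_j$ is infinite, and otherwise has at most $|H_i\cap H_j|$ elements. Thus
$$|dL\cap d'L|=O(1),\tag{1}$$
with a constant depending only on the automaton.

A *network* on $N$ Boolean variables is a directed multigraph with a source and a sink, whose edges are labelled by conjunctions of at most three literals. It accepts an assignment if some path from source to sink has all its labels true. We identify assignments with subsets of $\{1,\dots,N\}$.

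**Lemma 3.2.** Let $D=\{e,z,d_1,\dots,d_N\}$ consist of $N+2$ points in general position. For $I\subseteq\{1,\dots,N\}$, let $x^I$ be the indicator of $\{e,t,z\}\cup\{d_i:i\in I\}$. Some network with $O(N^3)$ edges accepts exactly those $I$ for which $x^I$ is rejected. The constant is independent of $D$.

*Proof.* A head *touches* $d\in D$ if it is within distance $r+1$ of $d$. A head that touches nothing sees only blanks. A contact is *aligned with* $d$ if it is located in $dL$. A *junction* is a contact aligned with at least two points of $D$. By (1) there are $O(N^2)$ junctions.

An *excursion* is the part of a run from a contact up to, but not including, the next contact. It may be infinite. We use two facts.

(i) The first points touched in the run from a contact $c$ are aligned with $c$. This holds because until then the run is a run on blanks.

(ii) In an excursion from $c$, each head touches at most one point. That point is aligned with $c$ and is determined by $c$, independently of $I$. It is also aligned with the next contact, if there is one.

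To see (ii), note that up to its first touch the head follows a route determined by $c$. After touching $d$ it stays in $dB_{2r+1}T$ for the rest of the excursion, since by general position no location in this set touches another point of $D$. The next contact is then located in $dB_{2r+1}TB_r$.

Let $c$ be a contact that is not a junction. We claim that, until the next junction, the run touches only the point $d$ aligned with $c$, if there is one. By (i) the first touch is at $d$. By (ii) the excursion containing it, which starts at a non-junction, touches nothing else and can only end at a contact aligned with $d$. If that contact is not a junction, repeat the argument.

The *outcome* of a contact is the next junction reached, or rejection, or neither. The outcome of a non-junction depends on at most one bit of $I$. The outcome of a junction is found by reading at most three bits: two for its first excursion, and one for the rest.

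Take the junctions, a source and a sink as vertices, with the sink standing for rejection. Each junction needs at most eight outgoing edges. Each initial ID is a contact, and contributes edges from the source labelled by at most one literal. After removing duplicates, the source has $O(N)\cdot O(N^2)$ edges. ∎

### 3.3 The separating subshift

There are $2^{O(N^{7/2}\log N)}$ networks with at most $N^{7/2}$ edges, and $2^{\binom N4}$ families of four-element sets. So for large $N$ there is a family $F_N$ with which no such network agrees on all four-element sets. Take the lexicographically first one, and put $F_N=\emptyset$ if there is none. Then $F_N$ is computable from $N$.

Let $\kappa$ be a computable map from $\mathbb N$ to finite lists of words which takes each value on arbitrarily long intervals. Define $X$ by the following test at $g$.

1. Do nothing unless $x_g=x_{gt}=1$.
2. Treat a word $w$ as trivial exactly when $x_{gw}=x_{gwt}=1$.
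3. Using this as a solution of the word problem, search for seven distinct $u\in G$ with $x_{gu}=1$. Let $m$ be the largest of their lengths.
4. With $\kappa(m)=(w_1,\dots,w_N)$, reject if $\{i:x_{gw_i}=1\}\in F_N$.

Suppose a two-head automaton defines $X$. Since $G$ is not thin, for any $N$ we can choose $e,d_1,\dots,d_N$ in general position, one at a time. Choose words $w_i$ for the $d_i$. The set of $z$ with $|z|>\max_i|d_i|$ and $\kappa(|z|)=(w_1,\dots,w_N)$ contains arbitrarily large balls. So some such $z$ keeps the set in general position.

For $|I|=4$, the test on $x^I$ passes step 1 only at $g=e$, and there step 2 solves the word problem correctly. Thus $x^I$ is rejected exactly when $I\in F_N$. For large $N$ this contradicts Lemma 3.2, and Theorem 3.1 follows. ∎

If the word problem is decidable, we can also forbid all configurations with more than seven 1s. Effective $\mathbb Z^2$-subshifts with boundedly many 1s are sofic [11]. So some sofic $\mathbb Z^2$-subshift cannot be defined by two heads.

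## 4. Three heads can consult an oracle

We build a group in which three heads trace three sides and both diagonals of a quadrilateral. They always meet at the corners, so no head is lost. Whether the diagonals cross is one bit of an oracle.

Relations among $n$th powers imposed for a chosen set of $n$ also appear in Leary's groups [7]. The control of links by sparse sets of differences recalls the difference-set constructions of triangle buildings [3].

### 4.1 The group

Take five *points* of $\mathbb Z^2$,
$$O=(0,0),\quad P_0=(-1,0),\quad P_1=(0,-1),\quad P_2=(2,0),\quad P_3=(0,6),$$
and five *lines*,
$$X=\{P_0,O,P_2\},\quad Y=\{P_1,O,P_3\},\quad\{P_0,P_1\},\quad\{P_1,P_2\},\quad\{P_2,P_3\}.$$
Give the lines $\lambda$ the direction vectors $v_\lambda=(1,0),(0,1),(1,-1),(2,1),(-1,3)$ respectively. Let $\Gamma$ be the incidence graph of points and lines. Two lines share at most one point, so $\Gamma$ has girth at least $6$. Let $\Gamma'$ be $\Gamma$ with $O$ deleted.

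Take a generator $t_\lambda$ for each line and a generator $s_{P\lambda}$ for each incidence $P\in\lambda$. For distinct $P,Q\in\lambda$ with $Q-P=mv_\lambda$, put
$$[PQ]_n=s_{P\lambda}\,t_\lambda^{mn}\,s_{Q\lambda}^{-1}.$$
For $A\subseteq\mathbb N$, let $K_A$ be the group with the following relations, where $n=64^j$:
$$\begin{aligned}
[P_0P_1]_n[P_1P_2]_n&=[P_0P_2]_n&&(j\in\mathbb N),&&\text{(R1)}\\
[P_1P_2]_n[P_2P_3]_n&=[P_1P_3]_n&&(j\in\mathbb N),&&\text{(R2)}\\
[P_0P_1]_n[P_1O]_n&=[P_0O]_n&&(j\in A).&&\text{(R3)}
\end{aligned}$$
The assignment $t_\lambda\mapsto v_\lambda$, $s_{P\lambda}\mapsto0$ defines a homomorphism $\mathrm{pr}:K_A\to\mathbb Z^2$. In particular each $t_\lambda$ has infinite order.

**Proposition 4.1.** If $j\notin A$, then (R3) fails in $K_A$ for $n=64^j$.

*Proof.* Let $\Delta$ be the graph whose vertices are the five lines and all pairs $(P,p)$, where $P$ is one of the five points and $p\in\mathbb Z^2$. Join $(P,p)$ to $\lambda$ when $P\in\lambda$.

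For each $p\in\mathbb Z^2$ and $i\in\mathbb N$, embed $\Gamma$ in $\Delta$ by fixing the lines and sending $P$ to $(P,p+64^iP)$. Attach a cone with apex $c(p,i)$ over this copy of $\Gamma$ if $i\in A$, and over its subgraph $\Gamma'$ otherwise. Call $64^i$ the *scale* of the apex.

Call the resulting 2-complex $C$. Make its triangles congruent Euclidean triangles, with angle $\pi/3$ at the apex, $\pi/2$ at the point vertex and $\pi/6$ at the line vertex.

*Every cycle in a vertex link has length at least $2\pi$.* The link of an apex is $\Gamma$ or $\Gamma'$, of girth at least $6$. The link of a point vertex is a simple bipartite graph, of girth at least $4$. For the link of a line we need girth at least $12$. It suffices to treat $A=\mathbb N$, since the other links are subgraphs of these.

Suppose a cycle in the link of $\lambda$ has $m\le5$ point vertices $(Q_a,p_a)$, $a\in\mathbb Z/m$. Let $n_a$ be the scale of the apex between the vertices numbered $a-1$ and $a$. An apex has only one neighbour of each point type, and a point vertex has only one neighbour of each scale. So $Q_{a-1}\ne Q_a$ and $n_a\ne n_{a+1}$. Also
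$$\sum_a n_a(Q_a-Q_{a-1})=\sum_a(p_a-p_{a-1})=0.$$
The differences $Q_a-Q_{a-1}$ have coordinates of absolute value at most $7$, and $5\cdot7<64$. Hence the terms of each scale sum to zero separately. Every scale that occurs therefore occurs at least twice, and never consecutively.

This forces $m=4$ and $Q_0+Q_2=Q_1+Q_3$. A line has at most three points, so $Q_0=Q_2$ or $Q_1=Q_3$. Then one point of $\lambda$ is the midpoint of two others, which is false for our coordinates.

By the link condition and the Cartan–Hadamard theorem [1, Chapters II.4–II.5], the universal cover of $C$ is CAT(0). Hence no nonconstant closed local geodesic in $C$ is null-homotopic.

*An essential loop.* Let $j\notin A$, and consider the loop
$$(O,0)\to X\to c(0,j)\to Y\to(O,0).$$
At each vertex we bound the distance in the link between the two directions of the loop.

* At $(O,0)$ it is at least $\pi$, since $X$ and $Y$ are not adjacent in the link.
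* At the apex it is at least $4\pi/3$, since $X$ and $Y$ have no common point in $\Gamma'$.
* At $X$ and at $Y$, the two directions would be adjacent if $A$ were $\mathbb N$, but that edge is absent. By the girth bound the distance is at least $11\pi/6$.

So the loop is a local geodesic, and it is essential. It is homotopic across the cone to the hexagon $P_0,\{P_0,P_1\},P_1,Y,O,X$ in the copy of $\Gamma$ indexed by $(0,j)$.

*An action of $K_A$.* Put $W=\pi_1(C)$. A spanning tree of $\Delta$ assigns an element $\omega(P,p,\lambda)\in W$ to the edge from $(P,p)$ to $\lambda$. Let the generators act on the right on $\mathbb Z^2\times W$ by
$$(p,w)\,t_\lambda=(p+v_\lambda,w),\qquad(p,w)\,s_{P\lambda}=(p,\;w\,\omega(P,p,\lambda)).$$
Then $[PQ]_n$ moves the first coordinate from $p+nP$ to $p+nQ$. It multiplies the second by the element of the path $(P,p+nP),\lambda,(Q,p+nQ)$.

Each relator of type (R1), (R2) or (R3) therefore fixes the first coordinate and multiplies the second by the class of a hexagon in a copy of $\Gamma$ of scale $n$. For the defining relators these hexagons are coned off, so we have an action of $K_A$. For $j\notin A$, the relator (R3) acts nontrivially because of the essential hexagon. ∎

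### 4.2 The query

**Proposition 4.2.** Let $E\subseteq\mathbb N$ and $A=\{\langle i,m\rangle:i\in E,\ m\in\mathbb N\}$, where $\langle\cdot,\cdot\rangle$ is a computable pairing. If $K_A\le G$, then every $E$-effective subshift is in $\mathcal S_3(G)$.

*Proof.* We add oracle calls to the machine of Lemma 2.1. To ask whether $i\in E$, it packs its registers into a number $m$ and arranges to hold $n=64^{\langle i,m\rangle}$. It uses the format $(s_{P_0\lambda},t_\lambda)$ with $\lambda=\{P_0,P_1\}$.

The heads then travel as follows. Steps $s_{P\lambda}^{\pm1}$ take no time: a head keeps such a pending step in its state and merges it with its next move.

| Head | Route | Time per $t_\lambda$-step | Time interval |
|---|---|---|---|
| messenger | $[P_0P_1]_n$ | 1 | $0$ to $n$ |
| messenger | $[P_1P_2]_n$ | 5 | $n$ to $6n$ |
| messenger | $[P_2P_3]_n$ | 1 | $6n$ to $8n$ |
| pointer | $[P_0P_2]_n$ | 2 | $0$ to $6n$ |
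| counter | $[P_1P_3]_n$ | 1 | $n$ to $8n$ |

Say that two heads *meet at $P$* if their locations agree after each is multiplied by $s_{P\lambda}^{-1}$, where $\lambda$ is the line that head is on. This is a local condition.

The heads need not count steps, because every leg ends at a meeting. The messenger finds the waiting counter at time $n$. It meets the pointer at $P_2$ at time $6n$, by (R1). It meets the counter at $P_3$ at time $8n$, by (R2). Neither of the last two meetings can occur early, because under $\mathrm{pr}$ the two routes lie on straight lines with a single common point.

For the same reason, the pointer and the counter can meet at $O$ only when each has made $n$ steps, which is the case at time $2n$. They do meet exactly when (R3) holds for $n$. By Proposition 4.1 this means $i\in E$. They do not change course, and the counter reports the answer to the messenger at time $8n$.

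The messenger returns to the pointer. The heads now hold $2n$ in format $(s_{P_2\lambda},t_\lambda)$ with $\lambda=\{P_2,P_3\}$. The machine recovers its registers from $n$ and walks the pointer back along the known word $[P_0P_2]_n^{-1}$. ∎

**Proof of Theorem B.** Let $E$ be the halting set. Then $K_A$ is finitely generated and recursively presented, so it embeds in a finitely presented group $G$ by Higman's theorem [5]. This group is not torsion, and its word problem is undecidable by Proposition 4.1.

On the other hand, $\mathrm{WP}(G)$ is recursively enumerable, hence computable from $E$. So every member of every $\mathcal S_k(G)$ is $E$-effective, and lies in $\mathcal S_3(G)$ by Proposition 4.2. With Theorem 3.1 this gives $h(G)=3$.

Given any finitely generated $H$, let $E$ be the halting set relative to $\mathrm{WP}(H)$. The word problem of $H\times K_A$ is recursively enumerable relative to $\mathrm{WP}(H)$, hence computable from $E$. The same argument gives $h(H\times K_A)=3$. ∎

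## 5. Torsion groups: finite runs and shared states

In this section and the next, $G$ is torsion. A *shared automaton* has a single global state, and its step is a function of this state and the views of all heads. Initial and rejecting IDs are as before. Ordinary automata are a special case.

For locally communicating heads, trapping in torsion groups is known [4, 12]. A related bound for automata with a global state on finite Cayley graphs goes back to Cook and Rackoff [2].

**Lemma 5.1.** For every shared automaton there is $m$ such that the run from any ID on the blank configuration visits at most $m$ IDs. On a finitely supported configuration, every run visits finitely many IDs.

*Proof.* Treat rejecting IDs as fixed points. The *shape* of an ID is its state together with the matrix $(g_i^{-1}g_j)$ of relative locations. Let $Z$ be the closure of the set of shapes in the compact space $Q\times(G\cup\{\infty\})^{k\times k}$. The step on blanks extends continuously to $Z$, and the moves of the heads are locally constant on $Z$. The finite entries of a point of $Z$ partition the heads into *clusters*, and the step preserves this partition.

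Given $z\in Z$, choose $z'$ in its orbit closure with as many clusters as possible. The finite entries stay bounded along the orbit of $z'$, since otherwise a limit point would have more clusters. So this orbit contains a periodic point $z''$.

During one period of $z''$, each head is multiplied by a fixed element of $G$. These elements have finite order. So after some positive number of steps the state is restored and every head has trivial total displacement. The same holds throughout a neighbourhood of $z''$, which the orbit of $z$ enters.

Hence there are times $a<b$ such that every run whose starting shape is close enough to $z$ has the same ID at times $a$ and $b$. Compactness gives the first claim. For the second, replace the finitely many non-blank symbols by stationary heads. ∎

**Lemma 5.2.** For every ordinary automaton there is $R$ with the following property. If a run from an initial ID ever sees a non-blank symbol, then all its heads are within distance $R$ of the support at all times.

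*Proof.* Let $m$ be a bound from Lemma 5.1 valid for every subset of the heads running in isolation. At time $0$ all heads are within $R_0=rm+2r$ of the support. Let $\delta_1\le\dots\le\delta_k$ be their distances from the support at a given time.

Suppose that always $\delta_j\le R_j$, where $R_j\ge R_0$. For $j=0$ this is vacuous. Consider a maximal time interval on which $\delta_{j+1}>R_j+r$. The $k-j$ outer heads are the same throughout it, and they see neither the support nor the inner heads. So they move a distance at most $rm$. Thus always $\delta_{j+1}\le R_{j+1}:=R_j+2r+rm$. Take $R=R_k$. ∎

We shall twice use Sipser's backward search [13]. On a fixed configuration, the IDs that lead to a given rejecting ID form a rooted tree of bounded degree. A depth-first traversal needs to remember only the current ID and the edge by which it arrived. The predecessors of an ID can be listed from the views of radius $3r$, and the root is the only rejecting ID in the tree.

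**Proof of Theorem C.** By Khukhro's theorem [6], an infinite finitely generated group that is not virtually free has a locally finite Cayley graph containing every finite graph as a minor. Use such a Cayley graph for $G$. It contains a subdivision of every finite graph of maximum degree $3$.

Any shared $k$-head automaton can be compiled into a flowchart with these instructions:

* move head $i$ by a generator;
* branch on whether heads $i$ and $i'$ coincide;
* branch on bit $j$ of the symbol under head $i$;
* skip, reject, or idle forever.

Views are collected by moving one head at a time around its ball and back. By inserting skips we can make the flowchart a connected simple graph of maximum degree $3$. With further skips we can draw it in the Cayley graph.

A drawing is a finitely supported configuration. Each non-blank symbol records an instruction, the generators leading to its successors, and either a root flag or the generator leading to its parent in a spanning tree. The root is the start of the flowchart. If symbols are coded by $b$ bits, there are $O(b)$ such symbols, so a suitable $b$ exists. The alphabet depends only on $G$ and $k$.

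Define a shared automaton $\mathcal D$ with $k+1$ heads. They start together, and idle unless they are on a root. Otherwise the last head follows the drawn flowchart, and the first $k$ heads execute its instructions. At "reject", the last head follows parent pointers to the root, and $\mathcal D$ rejects if all heads are there.

Suppose a shared $k$-head automaton $\mathcal A$ defines the same subshift. The backward search for $\mathcal A$ is itself a shared $k$-head automaton. By Lemma 5.1, its trees are therefore finite on every finitely supported configuration. On the blank configuration they contain no initial ID. Hence there is $R'$ such that a rejecting ID whose first head is farther than $R'$ from the support has no initial ID in its tree.

Let $\mathcal B$ be the following shared $k$-head automaton, started at the root of a drawing. It tours the spanning tree. At each vertex $g$ it runs the backward search from each of the boundedly many rejecting IDs with first head in $gB_{R'}$, and then gathers its heads at $g$ again. Back at the root, it rejects exactly if it has found no initial ID.

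Let $x$ be a drawing of the flowchart of $\mathcal B$. Then $\mathcal D$ rejects $x$ exactly when $\mathcal A$ does not, a contradiction. ∎

## 6. Torsion groups: every head counts

**Theorem 6.1.** If $G$ is torsion and $k\ge2$, then $\mathcal S_k(G)\subsetneq\mathcal S_{k+1}(G)$.

We diagonalize on a path of length $n=2^\ell$. With local communication one head must act as a messenger, and our $k+1$ heads will have slightly fewer than $k\ell$ bits of memory. That is too little to store an arbitrary ID of $k$ heads. We therefore skip over the parts of a run in which the heads are far apart. To do so we write travel times on the path, in a form that has no effect on the travel of a lone head.

### 6.1 Tapes and programs

The label sequences of bi-infinite geodesics in $G$ form a nonempty $\mathbb Z$-subshift. Choose a uniformly recurrent one, $(s_i)$, and a geodesic $(g_i)$ with $g_{i+1}=g_is_i$.

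For $u\in\{0,1\}^n$, the *tape* $x(u)$ has the *letter* $(s_{i-1},s_i,u_i)$ at $g_i$ for $0\le i<n$. Its two ends are flagged, and it is blank elsewhere. For $i$ outside the tape, "letter $i$" will mean just the labels. We take $n=2^\ell$ with $\ell$ divisible by $1000$.

A *program* is a Turing machine that is given $\ell$, uses $O(\log\ell)$ scratch space, and has bitwise access to a memory of $(k-0.01)\ell$ bits. It can read the letter whose index is written in the first $\ell$ bits of the memory. Such a machine can move, compare, add and subtract memory fields in place.

**Lemma 6.2.** There is a $(k+1)$-head automaton $\mathcal D$ that does not reject the blank configuration and has the following property. For every program $\Pi$, all sufficiently large $\ell$, and every $u\in\{0,1\}^n$ beginning with a self-delimiting code of $\Pi$, the automaton $\mathcal D$ rejects $x(u)$ exactly when $\Pi$ does.

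*Proof.* The heads start together and idle unless they are at a left end. One head is a messenger. The positions of the others on the tape are $k$ registers of $\ell$ bits.

The messenger finds the parity of a register $c$ by walking to it from the left end. It can also replace $c$ by $\lfloor c/2\rfloor$. First it makes $c$ even. Then the register head walks left at speed $1/3$, while the messenger runs to the left end and back at speed $1$. They meet at $c/2$. The same procedure relative to the right end replaces $c$ by $n/2+\lfloor c/2\rfloor$. So in each register we can remove the lowest bit and insert any bit at the top.

Regard the last register as a rotating circular tape of $\ell/1000$ symbols of $1000$ bits each. In each symbol use $990$ bits as memory. Use the other ten for position marks and for the work tape of an interpreter. The interpreter can count to $\ell$, so it can access any bit of the other $k-1$ registers by rotating them $\ell$ times. This gives $(k-0.01)\ell$ bits of memory.

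The first register head stands on the letter to be read. The interpreter copies the code of $\Pi$ and runs it. For large $\ell$ the code and the scratch space fit on its work tape. ∎

Suppose that a $k$-head automaton $\mathcal A$ defines the same subshift as $\mathcal D$. We shall construct $\Pi$ and $u$ on which they disagree. Constants below may depend on $\mathcal A$, but not on $\ell$.

### 6.2 Coordinates and hidden bits

Since $\mathcal A$ does not reject the blank configuration, all its rejecting runs stay within distance $R$ of the tape, by Lemma 5.2. We discard all steps that leave the $R$-neighbourhood of the geodesic.

The *coordinate* of a point $g$ of this neighbourhood is the least $i$ with $g\in g_iB_R$. The *status* of a head is its coordinate $i$ together with its index, its state and the offset $g_i^{-1}g$. Statuses form a set $\Omega\subseteq\mathbb Z\times Q'$ with $Q'$ finite.

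If $g,g'$ have coordinates $i,i'$, then $|i-i'|\le2R+|g^{-1}g'|$. So there is a constant $\rho\ge1$ with these properties:

* a step changes a coordinate by at most $\rho$;
* heads whose coordinates differ by more than $\rho$ do not see each other;
* the valid statuses and the steps of $\mathcal A$ are determined, through a finite table, by the letters within $\rho$ of the heads' coordinates.

Let $L$ be a large power of two, and cut $\mathbb Z$ into *cells* $[jL,(j+1)L)$. Fill each cell with a bit string $0^{3\rho}w0^{3\rho}$. A *gate* is a status whose coordinate is within $\rho$ of a multiple of $L$. A step from a gate does not depend on the words $w$.

There are $O(1)$ ways for a lone head to step from a gate into the rest of a given cell. For each, record the next gate reached and the time taken, which is at most $|Q'|L$, or record that no gate is reached. There are $L^{O(1)}$ possible records for the cell, but $2^{L-6\rho}$ words $w$. Fix $L$ so large that, for each label sequence of a cell, we can choose two words $w_0\ne w_1$ with the same record.

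A cell containing $w_b$ carries the *hidden bit* $b$. A program can decode it by reading the cell. Every bi-infinite sequence of hidden bits gives a bi-infinite tape, and a partial map $f$ on $\Omega$ describing the step of a lone head. **The first-return map of $f$ to the gates, and its return times, do not depend on the hidden bits.**

### 6.3 Lone heads

Let $\Omega^*$ be the set of statuses that lie on bi-infinite $f$-orbits.

**Lemma 6.3.** There is a constant $c$, independent of the hidden bits, such that $f^c(\Omega)=\Omega^*$ and every cycle of $f$ has length at most $c$. Moreover, $f$ is a bijection of $\Omega^*$.

*Proof.* Let $I$ be a finite interval of cells. A *right crossing* of $I$ is an orbit segment that starts to the left of $I$, ends to its right, and otherwise lies in $I$. Let $E(I)$ be the finite set of endpoints of right crossings. Crossings run from gate to gate, so $E(I)$ depends only on the labels in $I$ and the adjacent cells.

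If $I\subseteq J$, every right crossing of $J$ contains one of $I$. Send each $z\in E(I)$ that lies on a right crossing of $J$ to the endpoint of that crossing. This is a partial surjection $E(I)\to E(J)$, so $|E(J)|\le|E(I)|$.

The sequence of cell labels is uniformly recurrent. Hence there is $m$ such that $|E(I)|$ takes its minimum value on all intervals of at least $m$ cells, and likewise for left crossings. Call these intervals *long*. For long $I$, the partial surjections above are everywhere defined and bijective. This has two consequences.

(i) Each $z\in E(I)$ lies on a right crossing of every $J\supseteq I$. Extending $J$ to the right shows that the forward orbit of $z$ tends to $+\infty$. Extending it to the left gives arbitrarily long backward orbits. So $z\in\Omega^*$ by König's lemma.

(ii) Distinct elements of $E(I)$ have disjoint forward orbits.

The mirror statements hold for left crossings. Put $c=|Q'|(m+3)L$. An orbit segment of length $c$ either repeats a status or crosses a long interval. With (i), this proves the first sentence of the lemma.

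Clearly $f$ maps $\Omega^*$ onto itself. Suppose $\omega\ne\omega'$ in $\Omega^*$ have the same image. They are not both periodic. A nonperiodic one has an infinite injective past, which crosses a long interval. By (i) their common future tends to infinity, say to $+\infty$. So neither is periodic, and neither past contains a left crossing of a long interval.

Both pasts therefore come from $-\infty$ and cross a common long interval. By (ii) the two crossings have the same endpoint $z$. Thus $\omega=f^a(z)$ and $\omega'=f^b(z)$ with $a\ne b$, and $f^{a+1}(z)=f^{b+1}(z)$. This contradicts (i). ∎

Call an element of $\Omega^*$ *parked* if it is periodic, and *drifting* otherwise. By the lemma, membership in $\Omega^*$, being parked, and the inverse of $f$ on $\Omega^*$ can all be computed from boundedly many nearby letters.

### 6.4 The tape

Put
$$\sigma=\ell/50,\qquad M=2^\sigma,\qquad T=|Q'|M,\qquad K=10\rho T,$$
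where $\ell$ is large. A *checkpoint* is a drifting status whose coordinate is within $\rho$ of a multiple of $M$. A checkpoint on the tape is described by $\ell-\sigma+O(1)$ bits.

A drifting head never repeats a status, so it reaches a checkpoint within $T$ steps in either direction of time. For a checkpoint $z$, let $\nu^\pm(z)$ be the next checkpoint under $f^{\pm1}$, and let $\tau^\pm(z)\le T$ be the time taken. Checkpoints are gates, so the set of checkpoints and the maps $\nu^\pm,\tau^\pm$ do not depend on the hidden bits.

We provide the answers to two kinds of one-bit *query*:

1. a specified bit of $\tau^\pm(z)$, or of the $O(1)$-bit description of $\nu^\pm(z)$ relative to $z$, for a checkpoint $z$ on the tape;
2. a specified bit of a specified letter within $6K$ of an end of the tape.

A query of the first kind consists of $z$ and $O(\log\ell)$ further bits. A query of the second kind has $\sigma+O(1)$ bits. So we can encode the queries as a prefix-free set of strings of length at most $0.99\ell$.

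Number the cells of the tape with $\ell-\log_2L$ binary digits. If the number of a cell begins with $01q$ for a query $q$, let its hidden bit be the answer to $q$. Let all other hidden bits be $0$. Finally, overwrite the first bits of the tape with the code of the program $\Pi$ described below, which does not depend on $\ell$. This defines $u$.

The definition is not circular. Answers of the first kind are independent of all hidden bits. Answers of the second kind concern letters outside the second quarter of the tape, where the answers are stored.

Asking a query whose fields are in memory costs only $O(\log\ell)$ extra bits. The program rearranges the memory to begin with $01q$, followed by any of its other contents. It saves the lowest $\log_2L$ address bits in scratch space, reads and decodes the cell, and restores the memory.

### 6.5 The program

The *gap* of a tuple of statuses is the least distance between the coordinates of two heads, or between a coordinate and one of $0,n$. It changes by at most $2\rho$ per step.

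Let $\mathcal G$ be the finite graph whose edges are the steps of $\mathcal A$ on $x(u)$, and whose vertices are the IDs with all coordinates in $[-2R,n+2R]$ such that

* the gap is at most $K$, or
* all heads are in $\Omega^*$.

Every rejecting run lies in $\mathcal G$. Indeed, initial IDs have gap at most $\rho$. So an ID of gap greater than $K$ in such a run is preceded by $c$ steps in which all heads follow $f$, and Lemma 6.3 applies.

Also by Lemma 6.3, a vertex of gap greater than $2K$ has exactly one successor and one predecessor in $\mathcal G$. They are obtained by applying $f$ or $f^{-1}$ to all heads. Such a vertex is neither initial nor rejecting.

The program $\Pi$ goes through the rejecting vertices of $\mathcal G$ in order and runs the backward search in $\mathcal G$ from each. It rejects exactly if it finds no initial ID. Each search ends at its own root, so the root need not be stored. It remains to fit the search into the memory.

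**Small gaps.** Suppose the gap is at most $5K$. Split each coordinate into its $\sigma$ low bits and its high part. One high part is within $O(1)$ of another, or of $0$ or $n/M$, so it can be stored relatively in $O(1)$ bits. The tuple then occupies $(k-1)\ell+\sigma+O(1)$ bits. This leaves room for several counters of $\sigma+O(1)$ bits.

The letters near a head within $5K$ of an end are available by queries. The coordinate of any other head is stored in full, or can be made so by exchanging roles with its neighbour. The letters near it can then be read directly.

So $\Pi$ can perform the search step by step while the gap is at most $4K$. When the smallest distance passes to a different pair, it compresses the new high part before expanding the old one.

**Large gaps.** When the gap first exceeds $4K$, the search is following an unbranched path, applying $\phi=f$ or $\phi=f^{-1}$ to all heads. Write $\nu,\tau$ for the corresponding maps. Some head is drifting, since otherwise the vertex would lie on a cycle of $\mathcal G$.

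Run each drifting head $i$ in turn to its next checkpoint $z_i$, counting the time $\theta_i\le T$. Store $\theta_i$ in place of the low bits of that head. The gap of the stored statuses stays below $5K$, so this fits in memory.

Choose a head with maximal $\theta_i=\theta$ and call it the *leader*. Put $t_i=\theta-\theta_i$ and $a=\theta\bmod c!$. The ID $\theta$ steps further along the path is now represented as follows:

* each drifting head is at $\phi^{t_i}(z_i)$, with $0\le t_i\le T$;
* the leader has $t_i=0$, which is not stored;
* each parked head is at $\phi^a(\omega_i)$, where $\omega_i$ is its stored status.

The leader takes $\ell-\sigma+O(1)$ bits, and every other head takes $\ell+O(1)$ bits. The total is $(k-0.02)\ell+O(1)$. This fits in memory whatever the gap is.

While the gap of the stored statuses $z_i,\omega_i$ exceeds $3K$, repeat the following round.

1. Let $z$ be the leader's checkpoint. Add $\tau(z)$ to every other $t_i$, and to $a$ modulo $c!$. Replace $z$ by $\nu(z)$.
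2. For every other drifting head, while $t_i\ge\tau(z_i)$, subtract $\tau(z_i)$ from $t_i$ and replace $z_i$ by $\nu(z_i)$.

All of this is done in place, querying one bit at a time. A round preserves the form of the representation and advances between $1$ and $T$ steps along the path.

The true gap differs from the gap of the stored statuses by at most $2\rho T=K/5$, and it changes by at most $K/5$ in $T$ steps. So all skipped vertices have gap greater than $2K$, and the search misses no branch and no initial ID.

The loop ends because the leader drifts towards an end of the tape. At that point the stored gap is at most $3K$, so the storage for small gaps is available again. The program runs each head for its remaining $t_i$ or $a$ steps. It obtains a vertex of gap less than $4K$ and resumes the search in the same direction.

Thus $\Pi$ is a valid program, and it rejects $x(u)$ exactly when $\mathcal A$ does not. By Lemma 6.2, $\mathcal D$ and $\mathcal A$ disagree on $x(u)$ for large $\ell$. This proves Theorem 6.1. ∎

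## 7. One head versus two

**Proposition 7.1.** For every $G$, $\mathcal S_1(G)\subsetneq\mathcal S_2(G)$.

*Proof.* If $G$ is torsion, use the tapes of Section 6. Otherwise lay tapes along $g_i=t^i$, where $t$ is a generator of infinite order. For $w,w'\in\{0,1\}^m$, let $x(w,w')$ be the tape carrying $w0^m\#0^m$ followed by the reverse of $w'$.

Two heads at distance $c$ from $\#$ can find the mirror position. They walk to $\#$ at speeds $1$ and $1/2$, and each continues at the other speed. They arrive together at distance $c$ on the other side. So there is a two-head automaton that rejects $x(w,w')$ exactly when $w\ne w'$.

Suppose a one-head automaton does the same. We claim that for large $m$ there is a set $Z$ of $O(1)$ IDs, independent of $w,w'$, which every run from an initial ID must visit between seeing a bit of one word and a bit of the other.

If $G$ is torsion, take the IDs whose coordinate is within $\rho$ of the middle, using Lemma 5.2 and the coordinates of Section 6.2. Otherwise, consider the successive visits of the head to locations $t^ib$ with $b\in B_r$. Between two visits it sees only blanks. So up to translation by $\langle t\rangle$ there are finitely many journeys from one visit to the next, and $i$ changes by a bounded amount. Take the IDs at such locations with $i$ within this bound of the middle. This proves the claim.

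Let $Z(w)$ be the set of IDs in $Z$ reachable from initial IDs on $x(w,w)$. For large $m$ there are $w\ne w'$ with $Z(w)=Z(w')$. Cut any run from an initial ID on $x(w,w')$ at its visits to $Z$. Each piece is also a run segment on $x(w,w)$ or on $x(w',w')$. By induction, each piece starts at an ID that is reachable on both. So no piece ends in rejection, a contradiction. ∎

Proposition 7.1, Theorem 3.1 and Theorem 6.1 together prove Theorem A.
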